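\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\vep}{\varepsilon}

\title[A sharp criterion for convexity preservation]{A sharp criterion for convexity preservation by Hamilton-Jacobi equations in geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the nondecreasing Hamiltonians $H$ for which $\partial_tu+H(|\nabla u|)=0$ preserves geodesic convexity in an arbitrary complete geodesic space. The answer is an inequality between a concavity index of $H$ and a critical exponent of the space. For a large class of spaces we describe the exponents in $[1,\infty]$ by a four-point inequality, with the Busemann condition as the endpoint case, and we show that every exponent occurs. We also discuss when the monotonicity of $H$ is necessary.
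\end{abstract}

\maketitle

\section{Introduction}
Let $(\X,d)$ be a complete geodesic space and let $H$ be a continuous function on $\Rp=[0,\infty)$. This paper concerns the problem
\begin{equation}\tag{HJ}
\begin{cases}
\partial_tu+H(|\nabla u|)=0&\text{in }\X\times(0,\infty),\\
u(\cdot,0)=f&\text{in }\X,
\end{cases}
\end{equation}
where $|\nabla u|$ is the local slope in the space variable. Viscosity solutions in metric spaces were developed in \cite{AF,GS1,GS2,GHN}. We follow Gangbo and \'Swi\k{e}ch \cite{GS1,GS2} and write $S^H_tf=u(\cdot,t)$ for the solution with Lipschitz initial value $f$. We say that $H$ \emph{preserves convexity} on $\X$ if $S_t^Hf$ is geodesically convex for every $t\ge0$ and every geodesically convex Lipschitz $f$. Our aim is to find the pairs $(\X,H)$ with this property.

\subsection{Background and motivations}
In Euclidean spaces, convexity of viscosity solutions is usually proved by a convexity maximum principle \cite{GGIS} or by means of the convex envelope \cite{ALL}; see \cite{LL} for recent work on Neumann problems. Necessary and sufficient conditions for parabolic equations in $\R^n$ were found in \cite{JT,LM}. On manifolds, curvature matters. The Moreau envelope, which solves (HJ) with $H(p)=p^2/2$, preserves convexity on Cartan--Hadamard manifolds \cite{AzF} and may destroy it in positive curvature \cite{MRP}.

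The closest earlier work is that of Liu and Nakayasu \cite{LN}. Their main theorem states that every nondecreasing $H$ preserves convexity on a complete Busemann space. They also treat uniform Busemann NPC spaces when $H$ is in addition convex and coercive, leaving the nonconvex case open. In \cite[Remark 5.2]{LN} they observe that their argument for convex $H$ only needs a four-point inequality involving the Lagrangian, and they raise the question of which spaces satisfy it.

Busemann's condition is very restrictive. Ivanov and Lytchak \cite{IL} showed that a Finsler metric satisfying it must be a Berwald metric, so the condition can be lost under an arbitrarily small Finsler perturbation of the hyperbolic plane. It is therefore natural to ask what condition on $\X$ a given Hamiltonian really requires.

\subsection{Main results}
For a continuous nondecreasing $H$ we define the \emph{index}
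\[
q(H)=\inf\{q>0\mid s\mapsto H(s^{1/q})\text{ is concave on }\Rp\}\in[0,\infty].
\]
For instance, $p^q$ has index $q$, while $\sqrt{1+p^2}$ and $p^2/(1+p^2)$ have index $2$, and $e^p$ and $(p-1)_+$ have index $\infty$.

\begin{thm}[Main result]\label{thm main}
For every complete geodesic space $\X$ there is a number $q(\X)\in[0,\infty]$ such that a continuous nondecreasing $H$ preserves convexity on $\X$ if and only if
\[
q(H)\le q(\X).
\]
\end{thm}

No curvature or compactness assumption is made on $\X$, and no convexity or growth assumption on $H$. To identify $q(\X)$ we use a scale of conditions introduced by Kell \cite{Ke}. A space is \emph{$r$-Busemann}, $1\le r\le\infty$, if
\begin{equation}\label{eq rbus}
d(z,z')\le\left(\frac{d(x,x')^r+d(y,y')^r}{2}\right)^{1/r}
\end{equation}
whenever $z$ is a midpoint of $x,y$ and $z'$ is a midpoint of $x',y'$. For $r=\infty$ the right hand side is the maximum of the two distances. The case $r=1$ is Busemann's condition.

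\begin{thm}[Geometric meaning of the exponent]\label{thm geom}
Let $\X$ be a complete geodesic space, and let $q,r\in[1,\infty]$ satisfy $1/q+1/r=1$.
\begin{enumerate}
\item If there is $\delta>0$ such that \eqref{eq rbus} holds whenever $\operatorname{diam}\{x,y,x',y'\}\le\delta$, then $q(\X)\ge q$.
\item Suppose that $\X$ has convex distance functions and stable midpoints. Then $q(\X)\ge q$ if and only if $\X$ is $r$-Busemann.
\end{enumerate}
\end{thm}

Stability of midpoints (Definition \ref{def stable}) holds in every proper uniquely geodesic space. Some hypothesis that supplies convex functions is needed in (2), since on a round sphere they are all constant and $q(\X)=\infty$.

The case $r=1$ of (1) contains the main theorem of \cite{LN} and extends it to uniform Busemann NPC spaces. Part (2) gives a converse: in this class of spaces, preservation of convexity by a single Hamiltonian of infinite index forces Busemann's condition. For Hamiltonians of finite index that condition is not needed, as the next result shows.

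\begin{thm}[All exponents occur]\label{thm examples}
For every $q\in[0,\infty]$ there is a proper uniquely geodesic space $\X$ with convex distance functions and $q(\X)=q$.
\end{thm}

Thus two nondecreasing Hamiltonians preserve convexity on the same spaces exactly when their indices agree. We finally consider the monotonicity assumption. It is shown in \cite[Remark 5.10]{LN} that $H(p)=-p$ does not preserve convexity on the half line. This is an instance of a rigidity phenomenon.

\begin{thm}[Necessity of monotonicity]\label{thm rigid}
Let $\X$ be a proper CAT(0) space that is not isometric to any $\R^n$, $n\ge0$. A continuous $H$ preserves convexity on $\X$ if and only if it is nondecreasing.
\end{thm}

In $\R^n$ every continuous $H$ preserves convexity, by the Hopf formula \cite{BE}. One might expect Banach spaces to be the only exceptions among complete Busemann spaces, but Example \ref{ex L1} disproves this. We do not know whether it is true among proper Busemann spaces. Nor do we have a four-point description of the exponents below $1$; this range concerns only Hamiltonians that are constant or not Lipschitz near $0$.

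Let us explain the proof of Theorem \ref{thm main}. The nondecreasing Hamiltonians that preserve convexity form a class closed under rescaling, minima and limits. If $q<q(H)$, then rescaled copies of $H$ touch $p^q$ from above at each $p>0$, and we would like to recover $p^q$ as their minimum. The touching is only local, however, so different Hamiltonians must be used for different ranges of the slope, and the slope of a convex function is discontinuous. We therefore measure the slope on many time scales and minimize over the scale with a small penalty. The minimum is never attained at the end of a range, which allows the pieces to be glued without loss of convexity.

\subsection{Organization of the paper}
Sections \ref{sec convex} and \ref{sec visc} collect what we need about convexity and viscosity solutions. Theorems \ref{thm main} and \ref{thm geom} are proved in Section \ref{sec main}, and Theorem \ref{thm examples} in Section \ref{sec ex}. Section \ref{sec nonmon} deals with Hamiltonians that are not nondecreasing. A comparison lemma is proved in the Appendix.

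\section{Convexity of functions and of metric spaces}\label{sec convex}

Geodesics are minimizing and have constant speed. We write $M(x,y)$ for the set of midpoints of $x,y$ and $B_R(x)$ for the closed ball. A space is \emph{proper} if its closed balls are compact.

\begin{defi}[Convex functions]
A continuous $f\colon\X\to\R$ is \emph{(geodesically) convex} if $f\circ\gamma$ is convex for every geodesic $\gamma$. The set of convex $K$-Lipschitz functions is denoted by $\Conv_K$.
\end{defi}

This is the strong notion of \cite{LN}. It agrees with their weak notion when short geodesics are unique, in particular under the hypothesis of Theorem \ref{thm geom}(1). The set $\Conv_K$ is closed under convex combinations and under suprema that are finite-valued. A function that coincides near each point with some element of $\Conv_K$ belongs to $\Conv_K$, as one sees by restricting it to geodesics.

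\begin{defi}[Convex distance functions, stable midpoints]\label{def stable}
The space $\X$ has \emph{convex distance functions} if $d(a,\cdot)$ is convex for every $a\in\X$. It has \emph{stable midpoints} if $w_n\to z$ whenever $z\in M(x,y)$ and $\max\{d(x,w_n),d(y,w_n)\}\to d(x,y)/2$.
\end{defi}

We end this section with some elementary properties of the index.

\begin{lem}\label{lem index}
Let $H$ be continuous and nondecreasing.
\begin{enumerate}
\item $H(s^{1/q})$ is concave for every $q\in(0,\infty)$ with $q\ge q(H)$.
\item $q(H)=0$ if and only if $H$ is constant. If $H$ is nonconstant and Lipschitz near $0$, then $q(H)\ge1$.
\item If $H\in C^2(0,\infty)$ and $H'>0$, then $q(H)=\sup_{p>0}(1+pH''(p)/H'(p))$.
\end{enumerate}
\end{lem}

\begin{proof}
A nondecreasing concave function of a concave function is concave, and concavity passes to limits. This gives (1). For $q$ as in (1) we have $H(\lambda p)-H(0)\ge\lambda^q(H(p)-H(0))$ for $0<\lambda<1$. If $q(H)=0$, letting $q\to0$ and then $\lambda\to0$ shows that $H$ is constant. If $q<1$ and $H$ is Lipschitz near $0$, dividing by $\lambda^q$ and letting $\lambda\to0$ shows the same. Part (3) follows by differentiation.
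\end{proof}

\section{Metric viscosity solutions}\label{sec visc}

Let $|\nabla^\pm f|(x)=\limsup_{y\to x}(f(y)-f(x))_\pm/d(x,y)$, and let $|\nabla f|$ be the larger of the two. Denote by $\mathcal C$ the class of locally Lipschitz functions of $(x,t)$ with continuous time derivative, and by $\underline{\mathcal C}$ the class of $\psi\in\mathcal C$ for which $|\nabla\psi|$ is continuous and equal to $|\nabla^-\psi|$. If $\varphi\in C^1(\Rp)$ is nondecreasing, $\varphi'(0)=0$ and $g\in C^1$, then $\varphi(d(x,y))+g(t)$ belongs to $\underline{\mathcal C}$ for fixed $y$, with slope $\varphi'(d(x,y))$.

\begin{defi}[Metric viscosity solutions]
A continuous $u$ is a \emph{subsolution} if
\[
\partial_t(\psi_1+\psi_2)+\min\{H(p)\mid p\ge0,\ |p-|\nabla\psi_1||\le|\nabla\psi_2|^*\}\le0
\]
at every local maximum of $u-\psi_1-\psi_2$, where $\psi_1\in\underline{\mathcal C}$, $\psi_2\in\mathcal C$, and the star denotes the upper semicontinuous envelope. It is a \emph{supersolution} if $-u$ is a subsolution for $-H$, and a \emph{solution} if it is both.
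\end{defi}

\begin{thm}[{\cite[Section 7]{GS1}, \cite[Theorems 4.2 and 4.6]{LN}}]\label{thm known}
For continuous $H$ and Lipschitz $f$, (HJ) has a unique continuous solution of at most linear growth. It satisfies $|S_t^Hf-f|\le Ct$ for some $C$. For $H(p)=p^q/q$ with $1<q<\infty$ and $1/q+1/r=1$, and for $H(p)=p$, it is given respectively by
\begin{equation}\label{eq HL}
S_t^Hf(x)=\inf_{a\in\X}\left\{f(a)+\frac{d(x,a)^r}{rt^{r-1}}\right\}
\qquad\text{and}\qquad S_t^Hf(x)=\inf_{B_t(x)}f.
\end{equation}
\end{thm}

The normalization $H(0)=0$ made in \cite{LN} is removed by subtracting $tH(0)$, and the bound $Ct$ comes from comparison with $f\pm Ct$. We use the comparison principle in the following form, proved in the Appendix.

\begin{lem}[Comparison]\label{lem comp}
Let $u,v\in C(\X\times[0,T))$ be a subsolution and a supersolution such that $u(x,t)-v(y,s)\le Kd(x,y)+C(t+s)$ for all $x,y,t,s$. Then $u(x,t)-v(y,t)\le Kd(x,y)$ for all $x,y,t$.
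\end{lem}

In particular, $S_t^H$ preserves the class of $K$-Lipschitz functions. By uniqueness it is a semigroup. The next lemma is used to check barriers.

\begin{lem}\label{lem barrier}
Let $U$ be continuous in an open subset of $\X\times(0,\infty)$ and differentiable in $t$. It is a supersolution there if at each point there are $0\le\alpha\le\beta<\infty$ with
\[
|\nabla^-U|\ge\alpha,\qquad|\nabla^+U|\le\beta,\qquad\partial_tU+\min_{[\alpha,\beta]}H\ge0 .
\]
It is a subsolution if $-U$ satisfies this condition for $-H$.
\end{lem}

\begin{proof}
Let $U-\psi_1-\psi_2$ have a local minimum, with $-\psi_1\in\underline{\mathcal C}$, and put $p=|\nabla\psi_1|$, $a=|\nabla\psi_2|^*$ at that point. Then $\partial_tU=\partial_t(\psi_1+\psi_2)$, $|\nabla^-U|\le p+a$ and $|\nabla^+U|\ge p-a$. Hence $[\alpha,\beta]$ meets $[p-a,p+a]$.
\end{proof}

For $w\in\Conv_K$ and $0\le p\le K$ set
\[
w_p(x)=\inf_{y\in\X}\{w(y)+p\,d(x,y)\},\qquad c_w(x,p)=w(x)-w_p(x)\in[0,\infty].
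\]
Either $w_p\equiv-\infty$, or $w_p$ is the largest $p$-Lipschitz minorant of $w$. Note that $c_w(x,K)=0$, and that by convexity $c_w(x,p)>0$ implies $|\nabla^-w|(x)>p$.

\begin{lem}[Rate of descent]\label{lem rate}
Let $H$ be nondecreasing, $w\in\Conv_K$, $0\le p\le K$ and $t,M>0$. Put $\Omega=H(K)-H(0)$ and $a=(w-S_t^Hw)/t$. Then
\begin{align}
&H(0)\le a(x)\le H(p)+c_w(x,p)/t,\label{eq upper}\\
&a(x)\ge H\big((p-4K\Omega/M)_+\big)\quad\text{if }c_w(x,p)\ge Mt.\label{eq lower}
\end{align}
\end{lem}

\begin{proof}
By Lemma \ref{lem barrier}, $w-sH(0)$ is a supersolution and, if $w_p$ is finite, $w_p-sH(p)$ is a subsolution, where $s$ is the time variable. This gives \eqref{eq upper}.

Put $p'=(p-4K\Omega/M)_+$ and $\chi=\min\{1,c_w(\cdot,p)/(Mt)\}$. The function $\chi$ is $2K/(Mt)$-Lipschitz. For $0\le s<2t$ let
\[
U(\cdot,s)=w-sH(0)-s(H(p')-H(0))\chi .
\]
Where $\chi=0$ we have $\partial_sU=-H(0)$. Where $\chi>0$ we have $|\nabla^-w|\ge p$, so $|\nabla^-U|\ge p'$, while $\partial_sU\ge-H(p')$. Thus $U$ is a supersolution, and $S^H_tw\le U(\cdot,t)$ gives \eqref{eq lower}.
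\end{proof}

\section{Convexity preserving properties}\label{sec main}

In this section $\X$ is any complete geodesic space, and $\A=\A(\X)$ is the set of continuous nondecreasing Hamiltonians that preserve convexity on $\X$.

\subsection{A one-step criterion}
We first show that it suffices to construct convex functions that satisfy approximate versions of \eqref{eq upper} and \eqref{eq lower}.

\begin{defi}\label{def rate}
Let $H$ be continuous and nondecreasing on $[0,K]$, let $w\in\Conv_K$ and $h,\vep,M>0$. A function $a\colon\X\to\R$ is an \emph{$(\vep,M)$-rate} for $(w,h)$ if $w-ha\in\Conv_K$ and, for all $x\in\X$ and $p\in[0,K]$,
\begin{enumerate}
\item[(R1)] $a(x)\le H(p)+\vep+c_w(x,p)/h$;
\item[(R2)] $a(x)\ge H(p)-\vep$ whenever $p=0$ or $c_w(x,p)\ge Mh$.
\end{enumerate}
We write $H\in\A_K$ if for every $\vep>0$ there is $M$ such that every pair $(w,h)$ has an $(\vep,M)$-rate.
\end{defi}

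\begin{prop}\label{prop crit}
A continuous nondecreasing $H$ belongs to $\A$ if and only if $H\in\A_K$ for every $K>0$.
\end{prop}

The proof adapts the doubling argument used for approximation schemes in \cite{CL}.

\begin{proof}
If $H\in\A$, Lemma \ref{lem rate} shows that $(w-S_h^Hw)/h$ is an $(\vep,M)$-rate for large $M$.

Conversely, let $H\in\A_K$, $f\in\Conv_K$ and $T,\vep>0$, and put $u(\cdot,s)=S_s^Hf$. For $h=T/N$ define $f_0=f$ and $f_{n+1}=f_n-ha_n$, where $a_n$ is an $(\vep,M)$-rate for $(f_n,h)$. Since $H(0)-\vep\le a_n\le H(K)+\vep$, there is $C>0$, independent of $N$, with $|f_n-f|\le Cnh$ and $|u(\cdot,s)-f|\le Cs$. Fix $\delta>0$, let $\varphi(\rho)=K\sqrt{\rho^2+\delta^2}$, and for either sign consider
\[
\Phi(x,y,n,s)=\pm(f_n(x)-u(y,s))-\varphi(d(x,y))-\frac{(nh-s)^2}{2\delta}-2\vep nh
\]
for $0\le n\le N$ and $s\ge0$. We claim that $\sup\Phi\le C^2\delta$ for large $N$. The claim gives $|f_N-S_T^Hf|\le(K+C^2)\delta+2\vep T$. Hence $S^H_Tf$ is a uniform limit of convex functions, which proves the proposition.

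Suppose the claim fails for arbitrarily large $N$. We have $\Phi\le C(nh+s)-(nh-s)^2/(2\delta)$. Ekeland's principle, applied to $(x,y)\mapsto\max_{n,s}\Phi$, gives a point with $\Phi(x,y,n,s)>C^2\delta$ and
\begin{equation}\label{eq ekeland}
\Phi(x',y',n',s')\le\Phi(x,y,n,s)+h\,d(x,x')+h\,d(y,y')
\end{equation}
for all $x',y',n',s'$. Since $\Phi\le C^2\delta/2$ when $n=0$ or $s=0$, we have $n\ge1$ and $s>0$. Put
\[
w=f_{n-1},\qquad a=a_{n-1}(x),\qquad b=(nh-s)/\delta,\qquad\bar p=\varphi'(d(x,y))\in[0,K].
\]
The viscosity inequality for $u$ at $(y,s)$ gives $b\ge\mp H(\bar p)-o(1)$ as $N\to\infty$. Applying \eqref{eq ekeland} at $(x',y,n-1,s)$, we get
\begin{equation}\label{eq step}
\pm(w(x')-w(x))\le\varphi(d(x',y))-\varphi(d(x,y))+h\,d(x,x')+hm,
\end{equation}
where $m=\mp a-b-2\vep+h/(2\delta)$. Taking $x'=x$, we find
\begin{equation}\label{eq m}
0\le m\le\pm(H(\bar p)-a)-2\vep+o(1).
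\end{equation}
In particular $m$ is bounded. Choose $\kappa>0$ so that $H$ oscillates by at most $\vep/2$ on subintervals of $[0,K]$ of length at most $\kappa$. Put $\rho=\kappa\delta/K$, and note that $0\le\varphi''\le K/\delta$.

Consider the upper sign. If $\bar p>\kappa$, then $d(x,y)>\rho$. Taking $x'$ at distance $\rho$ from $x$ on a geodesic to $y$, we obtain from \eqref{eq step}
\[
c_w(x,\bar p-\kappa)\ge\kappa\rho/2-h\rho-hm\ge Mh
\]
for large $N$. Whether or not $\bar p>\kappa$, (R2) now gives $a\ge H((\bar p-\kappa)_+)-\vep\ge H(\bar p)-3\vep/2$. This contradicts \eqref{eq m}.

Consider the lower sign. For $x'\in B_\rho(x)$, \eqref{eq step} gives
\[
w(x)-w(x')-(\bar p+\kappa)d(x,x')\le hm-(\kappa/2-h)d(x,x').
\]
For large $N$ the left hand side is at most $hm$ on $B_\rho(x)$ and is negative when $d(x,x')=\rho$. It is concave along geodesics issuing from $x$ and vanishes at $x$, so it is also negative outside $B_\rho(x)$. Hence $c_w(x,\min\{\bar p+\kappa,K\})\le hm$. Then (R1) gives $a\le H(\bar p)+3\vep/2+m$, again contradicting \eqref{eq m}.
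\end{proof}

\begin{lem}\label{lem closure}
The set $\A_K$ is closed under convex combinations, finite minima and uniform limits. The set $\A$ is closed under sums, finite minima, locally uniform limits, and the maps $H\mapsto\alpha H(\lambda\,\cdot)+\beta$ with $\alpha\ge0$, $\lambda>0$, $\beta\in\R$.
\end{lem}

\begin{proof}
A convex combination or a minimum of rates is a rate for the corresponding combination or minimum of the Hamiltonians. A uniformly small change of $H$ only changes $\vep$. If $u$ solves the equation for $H$, then $\lambda^{-1}u(x,\alpha\lambda t)-\beta t$ solves it for $\alpha H(\lambda\,\cdot)+\beta$. The remaining assertions follow from Proposition \ref{prop crit}.
\end{proof}

\subsection{Gluing of Hamiltonians}
The following lemma is the main step. It allows us to take a minimum in which each Hamiltonian competes only on a prescribed interval.

\begin{lem}[Gluing]\label{lem glue}
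Let $F_1,\dots,F_k\in\A$ be strictly increasing, and let $I_1,\dots,I_k$ be closed intervals with union $[0,K]$. Put
\[
G(p)=\min\{F_i(p)\mid p\in I_i\}.
\]
Assume that $F_i>G$ on $\partial I_i$ for every $i$, the boundary being relative to $[0,K]$. Then $G\in\A_K$.
\end{lem}

\begin{proof}
Near any $p$, the function $G$ is the minimum of those $F_i$ that realize the minimum at $p$. So $G$ is continuous and increasing. Let $\vep>0$ be so small that $F_i\ge G+2\vep$ on $\partial I_i$. The compact sets $\{p\in I_i\mid F_i(p)=G(p)\}$ cover $[0,K]$, and each avoids the corresponding $\partial I_i$. We can therefore choose $\kappa>0$ with two properties:
\begin{itemize}
\item for each $p\in[0,K]$ there is $i$ with $F_i(p)=G(p)$ and $[p-\kappa,p+\kappa]\cap[0,K]\subset I_i$;
\item $G$ and all $F_i$ oscillate by at most $\vep$ on subintervals of $[0,K]$ of length at most $\kappa$.
\end{itemize}

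\emph{Step 1: slopes on many scales.} Let $w\in\Conv_K$ and $h>0$. For a large constant $\Lambda\ge\max\{2,G(K)-G(0)\}$ and integers $j\ge1$, put
\[
t_j=\Lambda^{2j}h,\qquad\pi_{ij}(x)=F_i^{-1}\left(\frac{w(x)-S^{F_i}_{t_j}w(x)}{t_j}\right).
\]
By \eqref{eq upper}, $\pi_{ij}$ is a continuous function with values in $[0,K]$. By Lemma \ref{lem rate} we can fix $\Lambda$, independently of $w$ and $h$, so that for all $p\in[0,K]$
\begin{equation}\label{eq scales}
\begin{aligned}
c_w(x,p)\le t_j/\Lambda&\ \Longrightarrow\ \pi_{ij}(x)\le p+\kappa/3,\\
c_w(x,p)\ge\Lambda t_j&\ \Longrightarrow\ \pi_{ij}(x)\ge p-\kappa/3 .
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{eq mono}
\pi_{i',j+1}(x)\le\pi_{ij}(x)+\kappa\qquad\text{for all }i,i',j .
\end{equation}
Indeed, let $p=\pi_{ij}(x)+\kappa/2$. If $p>K$, there is nothing to prove. Otherwise the second implication gives $c_w(x,p)<\Lambda t_j=t_{j+1}/\Lambda$, and the first one applies.

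\emph{Step 2: a scale on which the slopes agree.} Call a pair $(i,j)$ \emph{admissible at $x$} if $\pi_{ij}(x)\in I_i$. Let $L=\lfloor K/\kappa\rfloor+1$. We claim that for every $x$ and every $(i,j)$ there is a pair $(i',j')$, admissible at $x$, with
\begin{equation}\label{eq better}
j<j'\le j+L,\qquad F_{i'}(\pi_{i'j'}(x))\le G(\pi_{ij}(x))+\vep .
\end{equation}
Put $m_l=\min_{1\le n\le k}\pi_{nl}(x)\in[0,K]$, and let $j'$ be the first index greater than $j$ with $m_{j'}\ge m_{j'-1}-\kappa$. Then $j'\le j+L$ and $p:=m_{j'-1}\le\pi_{ij}(x)$. By \eqref{eq mono}, all the numbers $\pi_{nj'}(x)$ lie in $[p-\kappa,p+\kappa]$. The index $i'$ associated with $p$ in the choice of $\kappa$ satisfies \eqref{eq better}.

\emph{Step 3: construction of the rate.} Put $\eta=\vep/(L+1)$ and
\[
a(x)=\min\{F_i(\pi_{ij}(x))+\eta j\mid(i,j)\text{ is admissible at }x\}.
\]
Step 2 applied to $(1,1)$ gives
\begin{equation}\label{eq abound}
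a(x)\le G(\pi_{11}(x))+2\vep\le G(K)+2\vep .
\end{equation}
Each competitor is at least $G(0)+\eta j$. So only indices $j\le J$ matter, with $J$ independent of $w$, $h$ and $x$.

A minimizing pair cannot have $\pi_{ij}(x)\in\partial I_i$. Otherwise the pair given by \eqref{eq better} would have value at most
\[
G(\pi_{ij}(x))+\vep+\eta(j+L)<F_i(\pi_{ij}(x))+\eta j .
\]
Thus the minimizing pairs at $x$ stay admissible near $x$. Among the finitely many other pairs with $j\le J$, the inadmissible ones stay inadmissible and the admissible ones stay non-minimizing. Consequently, near $x$ the function $w-ha$ is the maximum of finitely many functions
\[
w-h(F_i(\pi_{ij})+\eta j)=\Big(1-\frac h{t_j}\Big)w+\frac h{t_j}S^{F_i}_{t_j}w-h\eta j .
\]
These belong to $\Conv_K$ because $F_i\in\A$ and $h\le t_j$. Hence $w-ha\in\Conv_K$.

\emph{Step 4: the inequalities.} If $c_w(x,p)\le\Lambda h$, then \eqref{eq scales} and \eqref{eq abound} give $a(x)\le G(p)+3\vep$. Otherwise $c_w(x,p)/h>G(K)-G(0)$, and \eqref{eq abound} gives $a(x)\le G(p)+2\vep+c_w(x,p)/h$. Next, $a(x)\ge G(\pi_{ij}(x))\ge G(0)$ for a minimizing pair. If $c_w(x,p)\ge\Lambda^{2J+1}h$, then \eqref{eq scales} yields $a(x)\ge G(p)-\vep$. So $a$ is a $(3\vep,\Lambda^{2J+1})$-rate.
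\end{proof}

\begin{prop}\label{prop power}
If $H\in\A$ and $0<q<q(H)$, then $p^q\in\A$.
\end{prop}

\begin{proof}
We may assume that $H(0)=0$. We first make $H$ strictly increasing. Let $(\lambda_k)$ enumerate the positive rationals and put $H_0(p)=\sum_k2^{-k}\min\{H(\lambda_kp),1\}$. By Lemma \ref{lem closure}, $H_0\in\A$. If $H_0(p)=H_0(p')$ with $p<p'$, then $\min\{H,1\}$ is invariant under multiplication of the argument by $p/p'$. This forces $H\equiv0$, contrary to $q(H)>0$. So $H_0$ is strictly increasing. We replace $H$ by $H+\nu H_0$, with $\nu>0$ so small that $H(s^{1/q})$ remains nonconcave.

The graph of $H(s^{1/q})$ passes below one of its chords. Hence there are $0<\alpha<p_*<\beta$ and $\sigma>0$ such that $H(p)-\sigma p^q$ attains its minimum over $[\alpha,\beta]$ at $p_*$ and at neither endpoint. After rescaling $H$, we have $p_*=\sigma=1$. For $\mu>0$ the function
\[
F_\mu(p)=\mu^q\big(H(p/\mu)-H(1)+1\big)
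\]
belongs to $\A$. It satisfies $F_\mu\ge p^q$ on $[\alpha\mu,\beta\mu]$, with equality at $\mu$. At the two endpoints $F_\mu\ge p^q+\gamma\mu^q$, where $\gamma>0$ does not depend on $\mu$.

Fix $K,\vep>0$. Choose $A>0$ with $AH\ge p^q-\vep$ on $[0,K]$, and then $\delta\in(0,K)$ with $AH(\delta)<\vep$. Let $I_\mu=[\alpha\mu,\beta\mu]\cap[0,K]$. Choose finitely many $\mu\in[\delta,K]$ so that each $p\in[\delta,K]$ lies in some $I_\mu$ with
\[
F_\mu(p)<p^q+\min\{\vep,\gamma\delta^q\}.
\]
Let $G$ be formed as in Lemma \ref{lem glue} from $AH$ on $[0,K]$ and the functions $F_\mu+\vep$ on $I_\mu$. Then
\[
p^q-\vep\le G(p)<p^q+\vep+\min\{\vep,\gamma\delta^q\}\qquad\text{on }[0,K].
\]
In particular $F_\mu+\vep>G$ on $\partial I_\mu$, so $G\in\A_K$. Letting $\vep\to0$ gives $p^q\in\A_K$ for every $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $Q=\{q\in(0,\infty)\mid p^q\in\A\}$ and $q(\X)=\sup(Q\cup\{0\})$. By Proposition \ref{prop power}, $H\in\A$ implies $q(H)\le q(\X)$.

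Suppose that $q\in Q$, and that $H$ is continuous and nondecreasing with $H(s^{1/q})$ concave on $[0,K^q]$. By polygonal approximation, $H$ is a uniform limit on $[0,K]$ of finite minima of functions $\alpha p^q+\beta$ with $\alpha\ge0$. Hence $H\in\A_K$. Together with Lemma \ref{lem closure}, this shows that $Q$ contains every finite $q\in(0,q(\X)]$. By Lemma \ref{lem index}, it also shows that $H\in\A$ whenever $q(H)\le q(\X)$ and $q(H)<\infty$.

Finally let $q(\X)=\infty$. Any continuous nondecreasing $H$ is a uniform limit on $[0,K]$ of functions $F\in C^2([0,K])$ with $F'>0$. For each such $F$ we have $pF''\le(q-1)F'$ when $q$ is large, so $F(s^{1/q})$ is concave. Thus $H\in\A_K$ for every $K$.
\end{proof}

\subsection{The four-point condition}
\begin{proof}[Proof of Theorem \ref{thm geom}]
The right hand side of \eqref{eq rbus} is continuous and nondecreasing in $r$. So the case $r=1$ follows from the others, and we assume $r>1$, that is, $q<\infty$. Let $S_t$ be the semigroup of $p^q/q$, given by \eqref{eq HL}.

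(1) We follow the argument of \cite[Theorem 5.1]{LN}. Let $f\in\Conv_K$. The infimum in \eqref{eq HL} may be restricted to $B_{Vt}(x)$, where $V$ depends only on $K$ and $r$. Take $t\le\delta/(4V)$, $d(x,y)\le\delta/2$ and $z\in M(x,y)$. For $x'\in B_{Vt}(x)$ and $y'\in B_{Vt}(y)$, use $z'\in M(x',y')$ as a competitor for $S_tf(z)$. By \eqref{eq rbus} and $2f(z')\le f(x')+f(y')$, we get $2S_tf(z)\le S_tf(x)+S_tf(y)$. Hence $S_tf\in\Conv_K$, and the semigroup property extends this to all $t$.

(2) Assume $q(\X)\ge q$. Let $z\in M(x,y)$, $z'\in M(x',y')$ and $\ell=d(x',y')/2$, and let $\rho$ be the right hand side of \eqref{eq rbus}. For $\alpha,\beta\ge0$, the function
\[
f=\alpha(d(x',\cdot)-\ell)+\beta(d(y',\cdot)-\ell)
\]
is convex and Lipschitz, and $f(x')+f(y')=0$.

If $r<\infty$, choose $t$ with $rt^{r-1}=1$. Using $x'$ and $y'$ as competitors, we get $S_tf(z)\le(S_tf(x)+S_tf(y))/2\le\rho^r$. It follows that
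\[
\inf_{w\in\X}\big\{\alpha(d(x',w)-\ell)+\beta(d(y',w)-\ell)+\gamma(d(z,w)^r-\rho^r)\big\}\le0
\]
for all $\alpha,\beta,\gamma\ge0$; when $\gamma=0$, take $w=z'$. The set
\[
\big\{(d(x',w)-\ell,\ d(y',w)-\ell,\ d(z,w)^r-\rho^r)\mid w\in\X\big\}+\Rp^3
\]
is convex, because the three functions of $w$ are convex. By the separation theorem its closure contains the origin. So there are points $w_n$ at which all three functions are at most $1/n$. Stability of midpoints gives $w_n\to z'$, and therefore $d(z,z')\le\rho$.

If $r=\infty$, we have $\inf_{B_\rho(z)}f=S_\rho f(z)\le(f(x')+f(y'))/2=0$. The same argument applies in $\R^2$, with $w$ ranging over the convex set $B_\rho(z)$.
\end{proof}

\section{Spaces with prescribed exponent}\label{sec ex}

We first obtain all large exponents by perturbing the hyperbolic plane, and then lower the exponent by taking a product with a line.

\subsection{Finsler discs}
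We use the following consequence of \cite[Theorem 1]{IL}: if a connected smooth Finsler manifold is locally a Busemann space, then all its tangent spaces are linearly isometric.

\begin{prop}\label{prop disc}
For every sufficiently large $q<\infty$ there is a compact uniquely geodesic space $\Y$ with convex distance functions and $q(\Y)=q$.
\end{prop}

\begin{proof}
Let $|\cdot|$ be the Riemannian norm of the hyperbolic plane. Fix a point $o$, a smooth unit vector field, and a smooth function $\chi$ supported in $B_{1/2}(o)$ with $\chi(o)=1$. For small $\vep\ge0$,
\[
F_\vep(x,v)=|v|\,(1+\vep\chi(x)\cos4\omega)
\]
is a complete reversible Finsler metric, where $\omega$ is the angle between $v$ and the fixed field. Let $d_\vep$ be its distance. We work in a fixed large ball about $o$. On bounded sets of vectors the exponential maps are $C^1$-close to the hyperbolic ones. Hence, for small $\vep$, geodesics between distinct points of this ball are unique and depend smoothly on the endpoints and on $\vep$.

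\emph{Step 1: distance functions.} Let $v,\nu$ be tangent vectors at $x$ with $|v|=|\nu|=1$ and angle $\theta$. Put $a=\exp_x(-\rho\nu)$, $\gamma(\tau)=\exp_x(\tau v)$ and
\[
E_\vep=\rho\,\frac{d^2}{d\tau^2}\Big|_{\tau=0}d_\vep(a,\gamma(\tau)).
\]
This is smooth in all variables up to $\rho=0$. Indeed, dilating coordinates centered at $x$ by $1/\rho$ turns it into a second derivative of the distance for the metric $F_\vep(x+\rho\,\cdot,\cdot)$, which depends smoothly on $\rho$.

For small $\tau\ge0$, the quantity $d_\vep(a,x)+d_\vep(x,\gamma(\tau))-d_\vep(a,\gamma(\tau))$ is nonnegative and vanishes at $\theta=0$. Therefore $E_\vep$ and $\partial_\theta E_\vep$ vanish at $\theta=0$, and by reversibility also at $\theta=\pi$. It follows that $|E_\vep-E_0|\le C\vep\sin^2\theta$. Since $E_0=\rho\coth\rho\,\sin^2\theta$, we get $E_\vep\ge0$ for small $\vep$. Thus the closed $d_\vep$-ball $\Y_\vep$ of radius $1$ about $o$ is convex and has convex distance functions.

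\emph{Step 2: Jacobi fields.} Let $J$ be a Jacobi field along $\gamma$ with $|J(0)|=1$. Let $P$ be its covariant derivative along $\gamma$ at $0$ (see \cite[Section 2]{IL}), and let $\theta$ now be the angle between $J(0)$ and $v$. Put $n(\tau)=F_\vep(\gamma(\tau),J(\tau))$ and
\[
Q_{\vep,r}=n(0)n''(0)+(r-1)n'(0)^2,\qquad 1\le r\le2 .
\]
Then $\Y_\vep$ is $r$-Busemann if and only if $Q_{\vep,r}\ge0$ for all such data. To see this, note that \eqref{eq rbus} says that the $r$-th power of the distance between two geodesics is convex. Differentiating a variation shows that $n^r$ is convex in the interior of $\Y_\vep$, and outside the support of $\chi$ the metric is hyperbolic. Conversely, if $Q_{\vep,r}\ge0$, then $n^r$ is convex wherever it is positive, and hence convex. Join $x$ to $x'$ and $y$ to $y'$ by geodesics $x_\sigma,y_\sigma$, $0\le\sigma\le1$. The midpoint of $x_\sigma,y_\sigma$ then moves with speed at most the right hand side of \eqref{eq rbus} whenever $x_\sigma\ne y_\sigma$. Unless the two geodesics coincide, this excludes at most one $\sigma$, and \eqref{eq rbus} follows by integration.

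The function $Q_{\vep,r}$ is smooth in all variables and is a polynomial of degree at most two in $P$. For Jacobi fields of the form $\pm\dot\gamma+sZ$, the derivative $\partial_sn|_{s=0}$ is affine in $\tau$, by the first variation formula. So $n'=O(s)$ and $n''=O(s^2)$. Hence $Q_{\vep,r}$ vanishes to second order where $J(0)=\pm v$ and $P=0$. With $W=|P|^2+\sin^2\theta$, we obtain
\begin{equation}\label{eq Q}
|Q_{\vep,r}-Q_{\vep',r}|\le C|\vep-\vep'|\,W .
\end{equation}
The hyperbolic Jacobi equation gives $Q_{0,2}=W$. So $Q_{\vep,2}\ge W/2$ for small $\vep$.

\emph{Step 3: the best exponent.} Let $r(\vep)\in[1,2]$ be the least $r$ with $Q_{\vep,r}\ge0$. It is clearly lower semicontinuous. If $r(\vep)<r\le2$, then $Q_{\vep,r}$ is a convex combination of $Q_{\vep,r(\vep)}$ and $Q_{\vep,2}$, so it is bounded below by a positive multiple of $W$. By \eqref{eq Q}, $r(\vep)$ is also upper semicontinuous.

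We have $r(0)=1$. For $\vep>0$, the norm $F_\vep(x,\cdot)$ is Euclidean outside the support of $\chi$ but not at $o$, so $r(\vep)>1$ by the theorem of Ivanov and Lytchak. Thus $r(\vep)$ takes all values slightly greater than $1$. By Theorem \ref{thm geom}(2), $q(\Y_\vep)$ is the exponent conjugate to $r(\vep)$.
\end{proof}

\subsection{Products with a line}
Let $N$ be a norm on $\R^2$ that is even in each variable, and assume that $N$ and its dual norm $N^*$ are strictly convex. Given a complete geodesic space $\Y$, equip $\X=\Y\times\R$ with the distance $N(d(y,y'),\tau-\tau')$. By strict convexity, the geodesics of $\X$ are the pairs of geodesics of the factors.

\begin{lem}\label{lem product}
Assume that $\Y$ has convex distance functions, and let $H$ be continuous and nondecreasing. Then $H\in\A(\X)$ if and only if $H_k:=H(N^*(\cdot,k))$ belongs to $\A(\Y)$ for every $k\in\R$.
\end{lem}

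\begin{proof}
For $p,s\ge0$ and $P=N^*(p,k)$, duality gives
\begin{equation}\label{eq dual}
\inf_{\tau\in\R}\{PN(s,\tau)-k\tau\}=ps ,
\end{equation}
while the infimum is $-\infty$ if $0\le P<N^*(0,k)$. In particular, $f(y)+k\tau$ is $N^*(p,k)$-Lipschitz if and only if $f$ is $p$-Lipschitz.

Let $H\in\A(\X)$, let $f$ be convex and $K$-Lipschitz on $\Y$, and put $w=f(y)+k\tau$. By uniqueness and translation invariance, $S^H_hw=f(y)-ha(y)+k\tau$ for some function $a$, and $f-ha$ is convex and $K$-Lipschitz. By \eqref{eq dual}, $c_w((y,\tau),N^*(p,k))=c_f(y,p)$, and $c_w(\cdot,P)=\infty$ for $P<N^*(0,k)$. Lemma \ref{lem rate} shows that $a$ is an $(\vep,M)$-rate for $H_k$, with $M$ independent of $f$ and $h$. So $H_k\in\A(\Y)$.

Conversely, assume that all $H_k$ belong to $\A(\Y)$, and let $w$ be convex and $K$-Lipschitz on $\X$. Put $w^k(y)=\inf_\tau\{w(y,\tau)-k\tau\}$, and consider only those $k$ for which this is finite. Then $w^k(y)+k\tau$ is a convex $K$-Lipschitz minorant of $w$. Hence
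\[
\tilde w(y,\tau)=\sup_k\big\{S_h^{H_k}w^k(y)+k\tau\big\}
\]
is convex and $K$-Lipschitz, and $\tilde w\le w-hH(0)$. We check that $(w-\tilde w)/h$ is a rate. Fix $(y,\tau)$ and $P\in[0,K]$.

For (R1) we may assume that $w_P$ is finite. Since $d(y,\cdot)$ is convex, so is $w_P(y,\cdot)$. Let $k$ be a subgradient of it at $\tau$. Then $P=N^*(p,k)$ for some $p\ge0$, and $(w_P)^k$ is a $p$-Lipschitz minorant of $w^k$. By \eqref{eq upper},
\[
\tilde w(y,\tau)\ge(w_P)^k(y)+k\tau-hH_k(p)=w_P(y,\tau)-hH(P).
\]

For (R2), suppose that $c_w((y,\tau),P)\ge(M+\Omega)h$, where $\Omega=H(K)-H(0)$. If $N^*(0,k)\ge P$ or $w^k(y)+k\tau\le w(y,\tau)-\Omega h$, the term with index $k$ in the supremum is at most $w(y,\tau)-hH(P)$. Otherwise write $P=N^*(p,k)$. Since $(w^k)_p+k\tau\le w_P$, we have $c_{w^k}(y,p)\ge Mh$. By \eqref{eq lower} the term is at most $w(y,\tau)-h(H(P)-\vep)$ for large $M$. Here $M$ can be chosen independently of $k$, because $H\circ N^*$ is uniformly continuous on $\{N^*\le K\}$.
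\end{proof}

\begin{proof}[Proof of Theorem \ref{thm examples}]
For $q=\infty$ take $\X=\R$. Otherwise take $\Y$ from Proposition \ref{prop disc} with $\max\{2,q\}<q(\Y)<\infty$, and fix $s>q(\Y)$. For each norm $N$ as above, $\X=\Y\times\R$ is proper and uniquely geodesic and has convex distance functions.

If $q=0$, let $N^*=\|\cdot\|_s$. By Lemma \ref{lem index}(3) with $p\to0$, every positive power of $N^*(\cdot,1)$ has index at least $s$. So $q(\X)=0$ by Lemma \ref{lem product}.

If $q>0$, let $N^*=\|\cdot\|_2+\theta\|\cdot\|_s$ with $\theta\ge0$, and put $g=N^*(\cdot,1)$. The index of $g^q$ is
\[
I(\theta,q)=\sup_{p>0}\left\{1+\frac{pg''(p)}{g'(p)}+(q-1)\frac{pg'(p)}{g(p)}\right\}.
\]
The expression in braces tends to $2$ as $p\to0$ and to $q$ as $p\to\infty$, locally uniformly in $\theta$. Hence $I$ is continuous in $\theta$. Moreover $I(0,q)=\max\{2,q\}$ and $\liminf_{\theta\to\infty}I(\theta,q)\ge s$. Choose $\theta$ with $I(\theta,q)=q(\Y)$. The supremum is then attained at some $p\in(0,\infty)$, so $I(\theta,\tilde q)>q(\Y)$ for every $\tilde q>q$. By homogeneity, $N^*(\cdot,k)^q$ has index $I(\theta,q)$ if $k\ne0$ and index $q$ if $k=0$. Lemma \ref{lem product} and Theorem \ref{thm main} now give $q(\X)=q$.
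\end{proof}

\section{Remarks on the monotonicity assumption}\label{sec nonmon}

In this section $H$ is only assumed to be continuous, and we write $S_t=S_t^H$.

\subsection{Proper CAT(0) spaces}
To prove Theorem \ref{thm rigid}, we prepare a local estimate and a construction of convex sets.

\begin{lem}\label{lem cone}
Given $K,p,\vep>0$, there is $\lambda>0$ with the following property. Let $f$ be $K$-Lipschitz, $0<R<d(w,z)$ and $0\le t\le\lambda R$.
\begin{enumerate}
\item If $z$ maximizes $f-p\,d(w,\cdot)$ on $B_R(z)$, then $S_tf(z)\le f(z)-t(H(p)-\vep)$.
\item If $z$ minimizes $f+p\,d(w,\cdot)$ on $B_R(z)$, then $S_tf(z)\ge f(z)-t(H(p)+\vep)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\eta\in(0,p)$ with $|H-H(p)|\le\vep$ on $[p-\eta,p+\eta]$, and let $C=\max_{[0,K]}|H|$. By Lemma \ref{lem barrier}, $f+Ct$ is a supersolution, and so is
\[
V=f(z)+p\,(d(w,\cdot)-d(w,z))+\eta\,d(z,\cdot)-t(H(p)-\vep)
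\]
in the open ball of radius $R$ about $z$. In case (1) we have $V(\cdot,0)\ge f+\eta\,d(z,\cdot)$ on $B_R(z)$. For a small $\lambda$ independent of $R$, it follows that $V>f+Ct$ when $R/2\le d(z,\cdot)\le R$ and $t<2\lambda R$. The function equal to $\min\{V,f+Ct\}$ in $B_R(z)$ and to $f+Ct$ elsewhere is therefore a supersolution for $t<2\lambda R$, with initial value $f$. This proves (1). Replacing $(f,H)$ by $(-f,-H)$ gives (2).
\end{proof}

We recall three facts about CAT(0) spaces; see \cite{St}. They are Busemann spaces. For a unit speed geodesic $\gamma$, the function $e_z(s)=d(z,\gamma(s))^2-s^2$ is convex. In any quadrilateral, the sum of the squares of the diagonals is at most the sum of the squares of the sides. By a \emph{line} we mean an isometric embedding of $\R$.

\begin{lem}\label{lem set}
Let $\gamma$ be a line in a proper CAT(0) space, and suppose that $e_{z_0}$ is not affine. For every $R>0$ there is a closed convex set $D$ that contains $\gamma$, contains $B_R(\gamma(s))$ for all large $s$, and does not contain $z_0$.
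\end{lem}

\begin{proof}
The function
\[
\beta(z)=\lim_{s\to\infty}\big(d(z,\gamma(s))+d(z,\gamma(-s))-2s\big)
\]
is convex, $2$-Lipschitz, nonnegative, and zero on $\gamma$. It equals half the difference of the asymptotic slopes of $e_z$. So $\beta(z)>0$ exactly when $e_z$ is not affine. Let $\mu$ be the standard Gaussian measure, and put
\[
g(z,s)=\int_\R d(z,\gamma(s+k))^2\,d\mu(k),\qquad\Theta=\partial_s^2g-2=(e_z*\mu)''(s).
\]
Then $\Theta$ is continuous and nonnegative, and it is positive where $\beta(z)>0$.

Let $z$ be the midpoint of $z_-,z_+$. Apply the convexity of $e_{y_\pm}$ along $[z_-,z_+]$, and then the quadrilateral inequality to $z_-,z_+,y_+,y_-$. For any points $y_\pm$ this gives
\[
d(z,y_+)^2+d(z,y_-)^2\le d(z_+,y_+)^2+d(z_-,y_-)^2+\tfrac12d(y_-,y_+)^2 .
\]
Taking $y_\pm=\gamma(s+k\pm a)$ and integrating, we get
\begin{equation}\label{eq second}
\begin{aligned}
g(z_+,s+a)+g(z_-,s-a)-2g(z,s)&\ge g(z,s+a)+g(z,s-a)-2g(z,s)-2a^2\\
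&=\Theta(z,s)a^2+o(a^2).
\end{aligned}
\end{equation}

The tube $Z=\{(z,s)\mid d(z,\gamma(s))\le R\}$ is closed and convex in $\X\times\R$. On it $\beta\le2R$ and $0\le g\le g_0$ for some constant $g_0$. Choose $A$ with $A\beta(z_0)\ge g_0+2$. Fix a nonnegative convex $\psi\in C^2(\R)$ such that $\psi''$ has compact support and $\psi(s)\to\infty$ as $s\to\infty$. By properness we can choose $\theta>0$ so small that $\theta\psi''(s)\le\Theta(z,s)$ on $Z\cap\{A\beta\ge1\}$, and $\theta\psi(s)<1$ whenever $(z_0,s)\in Z$. Set
\[
F(z,s)=A\beta(z)+g(z,s)-g_0-1-\theta\psi(s).
\]
At points of $Z$ where $F>0$ we have $A\beta>1$. By \eqref{eq second}, the lower symmetric second derivative of $F$ along any geodesic of $Z$ is nonnegative at such points. So $F$ is convex on every interval of a geodesic on which it is positive. Therefore $Z\cap\{F\le0\}$ is convex. Its projection $D$ to $\X$ is closed and has the required properties.
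\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rigid}]
Nondecreasing Hamiltonians preserve convexity by Theorems \ref{thm main} and \ref{thm geom}. Assume that $H$ preserves convexity on a proper CAT(0) space $\X$ and is not nondecreasing. We show that $\X$ is Euclidean. There are $0<p<p'$ with $H(p)>H(p')$, and by subdividing $[p,p']$ we can make $p/p'$ as close to $1$ as we wish. For such a pair put $\vep=(H(p)-H(p'))/5$.

\emph{Step 1: geodesics extend.} Suppose that a segment $[a,x]$ with $a\ne x$ cannot be prolonged by length $1$ beyond $x$. By compactness there is $\theta\in(0,1)$ with $d(a,y)\le d(a,x)+\theta$ whenever $d(x,y)=1$. Take $p/p'>\theta$ and $f=p'd(a,\cdot)$, and let $w\in[a,x]\setminus\{x\}$ be close to $x$. The value of $f-p\,d(w,\cdot)$ at $x$ exceeds its values at $a$, at $w$, and on the unit sphere about $x$. So this function has a local maximum at a point $z\notin\{a,w\}$.

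For small $t>0$, Lemma \ref{lem cone} gives $(S_tf-f)(z)\le-t(H(p)-\vep)$. Let $y_1,y_2$ trisect $[a,z]$, in this order. Both points maximize $f-p'd(a,\cdot)$ and minimize $f+p'd(z,\cdot)$. Hence $|(S_tf-f)(y_i)+tH(p')|\le\vep t$ for small $t$. Since $S_tf-f$ is convex on $[a,z]$,
\[
(S_tf-f)(z)\ge2(S_tf-f)(y_2)-(S_tf-f)(y_1)\ge-t(H(p')+3\vep),
\]
which is a contradiction. Thus every nondegenerate segment lies on a line.

\emph{Step 2: every $e_z$ is affine.} Suppose that $e_{z_0}$ is not affine for some line $\gamma$. Let $R>0$, and take $D$ from Lemma \ref{lem set}. The Busemann function $b=\lim_{s\to\infty}(d(\cdot,\gamma(-s))-s)$ is convex and $1$-Lipschitz, with $b(\gamma(s))=s$. Put
\[
f(z)=\min_{w\in D}\{p\,b(w)+p'd(w,z)\}.
\]
This function is convex, $p'$-Lipschitz, and equal to $pb$ on $D$. Let $t=\lambda R$, where $\lambda$ is valid in Lemma \ref{lem cone} for both $p$ and $p'$, with $K=p'$.

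For large $s$, the point $\gamma(s)$ maximizes $f-p\,d(\gamma(s-2R),\cdot)$ on $B_R(\gamma(s))$. So $S_tf-f\le-t(H(p)-\vep)$ at that point. Along $\gamma$ the function $S_tf-f$ is convex and bounded, hence constant. Thus the same bound holds at $\gamma(0)$.

Let $w\in D$ be a minimizer for $f(z_0)$. Then $w\ne z_0$ and $f(z_0)=f(w)+p'd(w,z_0)$. Prolong $[w,z_0]$ by length $2R$ to a point $y$. By convexity $f(y)\ge f(z_0)+p'd(z_0,y)$, so $z_0$ minimizes $f+p'd(y,\cdot)$. Hence $(S_tf-f)(z_0)\ge-t(H(p')+\vep)$. Since $S_tf-f$ is $2p'$-Lipschitz, we obtain $3\vep\lambda R\le2p'd(z_0,\gamma(0))$. This is false for large $R$.

\emph{Step 3: conclusion.} Fix $o\in\X$ and put $\langle x,y\rangle=(d(o,x)^2+d(o,y)^2-d(x,y)^2)/2$. By Steps 1 and 2, this kernel is affine along geodesics in each variable. As $\langle o,\cdot\rangle=0$, every finite sum $\sum c_i\langle x_i,\cdot\rangle$ can be written as $c(\langle x,\cdot\rangle-\langle y,\cdot\rangle)$. Then $\sum c_ic_j\langle x_i,x_j\rangle=c^2d(x,y)^2\ge0$. The kernel is thus positive semidefinite, and $\X$ embeds isometrically in a Hilbert space. The image is an affine subspace by Step 1, and it has finite dimension because $\X$ is proper.
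\end{proof}

\subsection{A Busemann space without rigidity}
We conclude with a nonlinear space on which a decreasing Hamiltonian preserves convexity.

\begin{example}\label{ex L1}
Let $I_1=[0,1],I_2,\dots$ be the dyadic subintervals of $[0,1]$. Following a standard way of making $L^1(0,1)$ strictly convex, equip it with the equivalent norm
\[
\|u\|^2=\sum_{n\ge1}2^{-n}\Big(\int_{I_n}|u|\Big)^2 .
\]
For measurable maps $x,y$ from $[0,1]$ to the hyperbolic plane, let $\delta(x,y)$ be their pointwise distance. Let $\X$ be the space of maps at integrable distance from a constant, modulo null sets, with the complete metric $d(x,y)=\|\delta(x,y)\|$.

Pointwise geodesics are geodesics of $\X$. If $z\in M(x,y)$, the case of equality in the triangle inequality gives $\delta(x,z)+\delta(z,y)=\delta(x,y)$, and shows that $\delta(x,z)$ and $\delta(z,y)$ have the same integral over every $I_n$. So $z$ is the pointwise midpoint, and $\X$ is a Busemann space. The constant maps form a convex subset isometric to a rescaled hyperbolic plane. Hence $\X$ is not isometric to a convex subset of a normed space.

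We claim that $H(p)=-p$ preserves convexity on $\X$. By \eqref{eq HL} and a change of sign, $S_tf(x)=\sup_{B_t(x)}f$. Let $f$ be convex and Lipschitz, $z\in M(x,y)$ and $z'\in B_t(z)$. Let $N$ be a power of $2$. Prolong each geodesic $[z(\omega),z'(\omega)]$ to $N$ times its length, and call the endpoint $w(\omega)$. For $1\le j\le N$ and a large integer $k$, let $A_j$ be the set of $\omega$ for which the fractional part of $k\omega$ lies in $[(j-1)/N,j/N)$. Let $x_j,y_j,z_j$ be equal to $w$ on $A_j$, and to $x,y,z$ respectively elsewhere.

Then $z_j\in M(x_j,y_j)$, and $z'$ is obtained from $z_1,\dots,z_N$ by repeatedly taking midpoints. Hence
\[
2f(z')\le\max_j\big(f(x_j)+f(y_j)\big).
\]
As $k\to\infty$ we have $\|1_{A_j}u\|\to\|u\|/N$ for every $u\in L^1$. Since $\delta(x,x_j)\le1_{A_j}(N\delta(z,z')+\delta(x,z))$, it follows that $\limsup_kd(x,x_j)\le t+d(x,z)/N$, and likewise for $y$. Letting $k\to\infty$ and then $N\to\infty$, we get $2f(z')\le S_tf(x)+S_tf(y)$. Taking the supremum over $z'$ proves the claim.
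\end{example}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem comp}]
We use the doubling argument of \cite{GS1,GS2}. We may assume $T<\infty$. If the conclusion fails, then for small $\delta,\sigma>0$ the supremum of
\[
\Phi=u(x,t)-v(y,s)-K\sqrt{d(x,y)^2+\delta^2}-\frac{(t-s)^2}{2\vep}-\frac\sigma{T-t}-\frac\sigma{T-s}
\]
exceeds a constant $m>0$ independent of $\vep>0$. Also $\Phi\le2CT$. Ekeland's principle, applied to $(x,y)\mapsto\max_{t,s}\Phi$, gives a point $(x,y,t,s)$ where $\Phi>m$ and where $\Phi-\vep d(x,\cdot)-\vep d(y,\cdot)$ is maximal. Since $\Phi\le C^2\vep/2$ when $t=0$ or $s=0$, both times are positive for small $\vep$. The viscosity inequalities provide $p_1,p_2\in[0,K+\vep]$ with $|p_1-p_2|\le2\vep$ and
\[
\frac{t-s}\vep+\frac\sigma{T^2}+H(p_1)\le0\le\frac{t-s}\vep-\frac\sigma{T^2}+H(p_2).
\]
For small $\vep$ this contradicts the uniform continuity of $H$ on $[0,K+1]$.
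\end{proof}

\end{document}
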